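\documentclass[10pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[unicode]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\Lsm}{L_{\mathrm{sm}}}
\newcommand{\Lce}{L^0_{\mathrm{sm}}}
\newcommand{\smle}{\leq_{\mathrm{sm}}}
\newcommand{\nsmle}{\nleq_{\mathrm{sm}}}
\newcommand{\dsm}{\operatorname{deg}_{\mathrm{sm}}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\JI}{\operatorname{JI}}
\newcommand{\Cmp}{\operatorname{Cmp}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Mult}{\operatorname{Mult}}
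\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dg}[1]{\mathbf{#1}}

\title[C.e.\ separation degrees]{The c.e.\ separation degrees are biinterpretable with arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ershov's \emph{separation reducibility} (1970) orders the pairs of disjoint computably enumerable sets into a distributive lattice $L^0_{\mathrm{sm}}$. Rybina (1990) proved that the theory of this lattice is undecidable. Its exact complexity was left open by Dvornikov and Rybina (1990) and by Bazhenov (2026). We prove that $L^0_{\mathrm{sm}}$ is biinterpretable with first-order arithmetic with parameters: finitely many degrees define a standard model of arithmetic, together with the map sending $e$ to the degree of the $e$-th pair. It follows that the theory of $L^0_{\mathrm{sm}}$ is recursively isomorphic to true arithmetic, and that its definable relations are exactly the arithmetical relations invariant under automorphisms. Moreover, the lattice has at most countably many automorphisms, and it is a prime and minimal model of its theory.
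\end{abstract}

\maketitle

\section{Introduction}

Consider ordered pairs of disjoint subsets of $\omega$. Following Ershov~\cite{Ers70}, a pair $(A_0,A_1)$ is \emph{$\mathrm{sm}$-reducible} to a pair $(B_0,B_1)$, written $(A_0,A_1)\smle(B_0,B_1)$, if some total computable function $f$ satisfies
\[
 f(A_0)\subseteq B_0\quad\text{and}\quad f(A_1)\subseteq B_1 .
\]
The degrees of pairs with non-empty components form a distributive lattice $\Lsm$, in which joins come from disjoint sums and meets from products~\cite{DR90}. The degrees of pairs of computably enumerable (c.e.) sets form a countable sublattice $\Lce$. Its non-zero elements are the degrees of the recursively inseparable c.e.\ pairs.

Rybina~\cite{Ryb90} showed that $\Th(\Lce)$ is hereditarily undecidable. The exact complexities of $\Th(\Lsm)$ and $\Th(\Lce)$ were left open in~\cite{DR90}. Bazhenov~\cite{Baz26} recently proved that $\Th(\Lsm)$ is recursively isomorphic to second-order arithmetic, and asked whether $\Th(\Lce)$ is recursively isomorphic to first-order arithmetic.

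An interpretation of arithmetic determines the complexity of a theory. To describe the definable relations and to control the automorphisms one needs more: the structure must be able to match each of its own elements with an index in the interpreted model. This property is known as \emph{biinterpretability}. For the c.e.\ Turing degrees it is the subject of a well-known conjecture; see~\cite{NSS98}, where it is established up to the double jump. Slaman and Soskova~\cite{SS18} proved biinterpretability with parameters for the Turing degrees below $\mathbf 0'$. The property fails for the c.e.\ many-one degrees, which have a proper elementary substructure~\cite[Chapter~3]{Nie13}.

Let $\dg x_e$ be the degree of the $e$-th disjoint c.e.\ pair in a standard numbering. Our main result is the following.

\begin{theorem}\label{thm:main}
The lattice $\Lce$ is biinterpretable with first-order arithmetic with parameters. That is, a copy $\{\dg n_0,\dg n_1,\dots\}\subseteq\Lce$ of $(\N;+,\times)$ and the map $\dg n_e\mapsto\dg x_e$ are first-order definable in $\Lce$ from finitely many parameters.
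\end{theorem}

The parameters cannot be omitted, since the swap $(A_0,A_1)\mapsto(A_1,A_0)$ induces a non-trivial automorphism (see Proposition~\ref{prop:family}(a)).

Call an $n$-ary relation $R$ on $\Lce$ \emph{arithmetical} if the set $\{(e_1,\dots,e_n):R(\dg x_{e_1},\dots,\dg x_{e_n})\}$ is arithmetical. An \emph{automorphism base} is a set which is fixed pointwise only by the identity automorphism. Theorem~\ref{thm:main} and its proof give the next result, whose first item answers the question from~\cite{DR90,Baz26}.

\begin{theorem}\label{thm:cons}
\leavevmode
\begin{itemize}
\item[(a)] $\Th(\Lce)$ is recursively isomorphic to $\Th(\N;+,\times)$.
\item[(b)] A relation on $\Lce$ is definable with parameters iff it is arithmetical. It is definable without parameters iff it is arithmetical and invariant under automorphisms.
\item[(c)] $\Lce$ has a finite automorphism base. It has at most countably many automorphisms, and all of them are arithmetical. Every interval $[\dg 0,\dg a]$ with $\dg a\neq\dg 0$ is an automorphism base.
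\item[(d)] $\Lce$ is a prime model of its theory, and it has no proper elementary substructure.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} fixes notation and describes the plan of the argument, and Sections~\ref{sec:regular}--\ref{sec:finish} carry it out. We do not determine whether the identity and the swap are the only automorphisms of $\Lce$.

\section{Preliminaries}\label{sec:prelim}

Standard references for computability theory are~\cite{Odi92,Soa87}. We identify $\omega^n$ with $\omega$ by a computable bijection $\langle\cdot,\dots,\cdot\rangle$. The letters $\varepsilon,\delta$ range over $\{0,1\}$.

From now on a \emph{pair} is a partial computable function $X$ from $\omega$ to $\{0,1\}$, standing for $(X^{-1}(0),X^{-1}(1))$. The notation $X(n)\neq\varepsilon$ includes the case where $X(n)$ is undefined. We fix a standard numbering $(X_e)_{e\in\omega}$ of all pairs. The \emph{swap} of $X$ is the pair $X^{\sw}(n)=1-X(n)$.

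It is convenient to add two \emph{constants} $\cc_0,\cc_1\notin\omega$ and to put $X(\cc_\varepsilon)=\varepsilon$ for every pair $X$. A \emph{reduction} of $X$ to $Y$ is then a total computable function $f\colon\omega\to\omega\cup\{\cc_0,\cc_1\}$ such that
\[
 X(n)=\varepsilon\ \Longrightarrow\ Y(f(n))=\varepsilon .
\]
For pairs with non-empty components this is Ershov's reducibility, and every pair is equivalent to such a pair. So the degrees $\dg x_e=\dsm(X_e)$ form exactly the lattice $\Lce$. The relation $\dg x_i\leq\dg x_j$ is $\Sigma^0_3$. A pair has the least degree $\dg 0$ iff it has a total computable extension.

The join of the degrees of $X$ and $Y$ is represented by their disjoint sum $X\oplus Y$. The meet is represented by the pair $X\wedge Y$, where
\[
 (X\wedge Y)(\langle m,n\rangle)=\varepsilon\iff X(m)=Y(n)=\varepsilon .
\]
For a computable set $R$, let $X\restr R$ be the restriction of $X$ to $R$. The degree of $X$ is the join of the degrees of $X\restr R$ and $X\restr\overline R$.

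\begin{lemma}\label{lem:split}
If $X\smle Y\oplus Y'$, then $X\restr R\smle Y$ and $X\restr\overline R\smle Y'$ for some computable set $R$.
\end{lemma}
\begin{proof}
Let $R$ be the set of numbers which the reduction sends into the first summand.
\end{proof}

Write $X[s]$ for the finite part of $X$ enumerated before stage $s$. Let $(\varphi_e)_{e\in\omega}$ list the partial computable functions from $\omega$ to $\omega\cup\{\cc_0,\cc_1\}$. The \emph{length of agreement} $\ell(X,e,Y;s)$ is the largest $n\leq s$ such that for all $m<n$,
\begin{itemize}
\item $\varphi_e(m)$ converges within $s$ steps, and
\item if $X[n](m)=\varepsilon$, then $Y[s](\varphi_e(m))=\varepsilon$.
\end{itemize}
The next lemma is immediate from this definition.

\begin{lemma}\label{lem:length}
The function $s\mapsto\ell(X,e,Y;s)$ is non-decreasing. It is unbounded iff $\varphi_e$ is a reduction of $X$ to $Y$.
\end{lemma}

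As in~\cite{Baz26}, we use the formula
\[
 \JI(x):=(x\neq\dg 0)\ \&\ \forall u\,\forall v\,(x\leq u\vee v\rightarrow x\leq u\text{ or }x\leq v),
\]
which defines the non-zero join-irreducible elements of a distributive lattice.

\subsection{Outline of the proof of the main result}

In Section~\ref{sec:regular} we show that, for any $\dg a\neq\dg 0$, every degree is a supremum of degrees $\dg r$ which can be recovered from $\dg r\wedge\dg a$. So it is enough to define the indexing of one interval $[\dg 0,\dg a]$. In Section~\ref{sec:family} we build $\dg a$ together with an independent family of join-irreducible degrees, in such a way that every degree below $\dg a$ is an infimum of members of the family. In Section~\ref{sec:coding} we show that computable maps between parts of this family are definable. In Section~\ref{sec:finish} we combine these steps, and we recognize correct parameters by a first-order formula.

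Several ideas are borrowed. Join-irreducibility through cohesive sets, definability of cuppable join-irreducible degrees, and coding by meets all appear in~\cite{Baz26}, for pairs which are not c.e. Our priority arguments use the Sacks coding and preservation strategies (see~\cite{Soa87}) and the method of Friedberg's splitting theorem~\cite{Fri58}. The passage from a definable indexing to Theorem~\ref{thm:cons} follows the pattern of~\cite{NSS98,SS18}. The main new ingredients are Propositions~\ref{prop:regular} and~\ref{prop:family}.

\section{Recovering the lattice from an initial segment}\label{sec:regular}

\begin{definition}
A degree $\dg r$ is \emph{$\dg a$-regular} if for all $\dg w\in\Lce$, the inequality $\dg w\wedge\dg a\leq\dg r$ implies $\dg w\leq\dg r$.
\end{definition}

An $\dg a$-regular degree is determined by its meet with $\dg a$:
\begin{equation}\label{eq:recover}
 \dg r=\max\{\dg w:\dg w\wedge\dg a\leq\dg r\wedge\dg a\}.
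\end{equation}

\begin{proposition}\label{prop:regular}
Let $\dg a\neq\dg 0$. Then every degree in $\Lce$ is the least upper bound of the $\dg a$-regular degrees below it.
\end{proposition}

\begin{proof}
Fix $A\in\dg a$ and pairs $X\nsmle Y$. It suffices to build a pair $B$ of $\dg a$-regular degree such that $B\smle X$ and $B\nsmle Y$.

At stage $s$ the number $s$ is either \emph{opened} with a label $(e,m)$ or \emph{closed} without a value. An open number may be closed later, with or without a value. A closed number never changes again. We put $B(n)=\varepsilon$ iff $n$ is closed with the value $\varepsilon$. The constant $\cc_\varepsilon$ counts as closed with the value $\varepsilon$.

A \emph{certificate} for a partial function $\varphi$ is one of the following:
\begin{itemize}
\item[(I)] a number $v$ and a bit $\varepsilon$ such that $A(v)=\varepsilon$, and $\varphi(v)$ is closed either without a value or with the value $1-\varepsilon$;
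\item[(II)] numbers $v_0,v_1$ such that $A(v_0)=0$, $A(v_1)=1$, and $\varphi(v_0)$, $\varphi(v_1)$ are defined and equal.
\end{itemize}
The certificates for $\varphi_i$ can be enumerated during the construction, uniformly in~$i$.

At stage $s$ we perform three steps.

\textbf{(1)} Every open number with a label $(e,m)$ such that $X[s](m)$ is defined is closed with the value $X(m)$.

\textbf{(2)} An index $i<s$ \emph{acts} if no certificate for $\varphi_i$ has appeared yet, and the longest initial segment of $\omega$ on which $\varphi_i$ has converged has grown since the previous stage. If $i$ acts, then all open numbers with labels $(e,m)$, $e\geq i$, are closed without a value.

\textbf{(3)} Let $s=\langle e,m,t\rangle$. Suppose that $m<\ell(B,e,Y;s)$, and that no number labelled $(e,m)$ is open or has a value. Then we open $s$ with the label $(e,m)$. Otherwise we close $s$ without a value.

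\smallskip

\emph{Verification.} We have $B\smle X$: send a number labelled $(e,m)$ to $m$, and an unlabelled number to $\cc_0$. We prove the following by induction on $e$:
\begin{itemize}
\item[(i)] $e$ acts only finitely often;
\item[(ii)] $\varphi_e$ does not reduce $B$ to $Y$, and only finitely many numbers get a label of the form $(e,m)$.
\end{itemize}

Suppose that $e$ acts infinitely often. Then $\varphi_e$ is total and has no certificate, and every number with a label $(e',m)$, $e'\geq e$, is eventually closed. By (ii) for $e'<e$, the set $F$ of numbers which stay open forever is finite. There is no certificate of type~(II), so for each $n\in F$ we can fix a bit $\varepsilon_n$ such that $A(v)=\varepsilon_n$ whenever $v\in\dom A$ and $\varphi_e(v)=n$. Define a total computable function $h$ as follows. If $\varphi_e(v)=n\in F$, put $h(v)=\varepsilon_n$. Otherwise wait until $\varphi_e(v)$ is closed, and let $h(v)$ be its value, or $0$ if it has none. Since there is no certificate of type~(I), $h$ extends $A$. This contradicts $\dg a\neq\dg 0$ and proves~(i).

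Choose a stage $s_0$ after which no $i\leq e$ acts. After $s_0$, no number labelled $(e,m)$ is closed without a value. Suppose that $\ell(B,e,Y;s)$ is unbounded. Given $m$, Step~(3) ensures that we can find a stage after $s_0$ at the end of which some number labelled $(e,m)$ is open or has a value. If $X(m)=\varepsilon$, then this number has or later gets the value $\varepsilon$. So $X\smle B$. Also $B\smle Y$ by Lemma~\ref{lem:length}, a contradiction. Hence the length is bounded, and $\varphi_e$ does not reduce $B$ to $Y$. Only finitely many labels $(e,m)$ are ever used, and each of them is used at most once after $s_0$. This proves~(ii).

By (ii), $B\nsmle Y$. By (i), \emph{every total computable function has a certificate}, since otherwise its index would act infinitely often.

It remains to prove regularity. Let $f$ reduce $W\wedge A$ to $B$. Given $w$, search for a certificate for the total computable function $v\mapsto f(\langle w,v\rangle)$, and use the first one found to define $g(w)$.
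\begin{itemize}
\item Suppose that it is $(v,\varepsilon)$, of type~(I). Then $A(v)=\varepsilon$ and $B(f(\langle w,v\rangle))\neq\varepsilon$, so $W(w)\neq\varepsilon$. Put $g(w)=\cc_{1-\varepsilon}$.
\item Suppose that it is $(v_0,v_1)$, of type~(II). Put $g(w)=f(\langle w,v_0\rangle)=f(\langle w,v_1\rangle)$. If $W(w)=\varepsilon$, then $(W\wedge A)(\langle w,v_\varepsilon\rangle)=\varepsilon$, and so $B(g(w))=\varepsilon$.
\end{itemize}
Thus $g$ reduces $W$ to $B$, as required.
\end{proof}

\section{A separating family of join-irreducible degrees}\label{sec:family}

By Friedberg~\cite{Fri58} there is a \emph{maximal set}, that is, a c.e.\ set $M$ whose complement $C$ is \emph{cohesive}: $C$ is infinite, and every c.e.\ set contains either finitely many or almost all elements of $C$. Fix such a set $M$ and a computable enumeration $u_0,u_1,\dots$ of $M$ without repetitions. Put
\[
 M_s=\{u_t:t<s\},\qquad \rk_s(u)=|\{v<u:v\notin M_s\}|.
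\]
As $s$ grows, $\rk_s(u)$ does not increase, and its limit is $|\{v\in C:v<u\}|$. We need two facts about $M$.

\begin{lemma}\label{lem:entry}
If $C\cap\dom\varphi_e$ is infinite, then there are infinitely many $s$ such that $\varphi_e(u_s)$ converges within $s$ steps.
\end{lemma}
\begin{proof}
Let $E$ be the c.e.\ set of all $u$ such that, for some $s$, $u\notin M_s$ and $\varphi_e(u)$ converges within $s$ steps. It contains $C\cap\dom\varphi_e$. If $u_t\in E$, then $\varphi_e(u_t)$ converges within $t$ steps. So if the conclusion fails, then $E\cap M$ is finite, and $E\setminus M$ is an infinite c.e.\ subset of $C$. A cohesive set has no such subset.
\end{proof}

The proof of the second fact starts with a classical argument on maximal sets.

\begin{lemma}\label{lem:rank}
Let $h$ be a total computable function such that $\{u\in C:h(u)\leq n\}$ is finite for every $n$. Then for almost all $u\in C$ there is $s$ with $\rk_s(u)<h(u)$.
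\end{lemma}
\begin{proof}
Let $E$ be the c.e.\ set of all $u$ such that every $v<u$ with $h(v)=h(u)$ lies in $M$. The set $E\cap C$ consists of the least elements of the non-empty sets $C\cap h^{-1}(n)$. It is infinite, so it is almost all of $C$. Hence $h$ is injective on a tail of $C$. By cohesiveness, $h$ also has constant parity on a tail of $C$.

Let $C=\{\gamma_0<\gamma_1<\dots\}$, and let both properties hold from $\gamma_{n_0}$ on. Then
\[
 \max\{h(\gamma_m):n_0\leq m\leq n\}\geq 2(n-n_0)\quad\text{for all }n\geq n_0 .
\]
So $h(\gamma_m)>m=\lim_s\rk_s(\gamma_m)$ for infinitely many $m$. Therefore the c.e.\ set $\{u:\exists s\ \rk_s(u)<h(u)\}$ contains infinitely many, and hence almost all, elements of~$C$.
\end{proof}

Partition $\omega\setminus\{0\}$ into infinite computable sets $T$ and $Q$, and fix a computable bijection $\tau\colon\omega^2\to Q$. The elements of $T$ are called \emph{tags}, and the elements of $Q$ are called \emph{tests}. For a pair $Z$ we use the following notation:
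\begin{itemize}
\item $Z_j(u)=Z(\langle j,u\rangle)$ and $\dg z_j=\dsm(Z_j)$;
\item $Z_S=Z\restr(S\times\omega)$ and $\dg z_S=\dsm(Z_S)$, for a computable set $S$;
\item $A=Z_0$ and $\dg a=\dg z_0$.
\end{itemize}
An index $j$ is \emph{live} if it is a tag, or if $j=\tau(k,l)$ and $\dg x_k\nleq\dg z_j$.

The test $j=\tau(k,l)$ tries to make $\dg z_j$ lie above $\dg x_l\wedge\dg a$ and not above $\dg x_k$. The pairs $X_k$ and $X_l$ may themselves depend on $Z$, so a test must be allowed to fail. We arrange that it fails only if $\dg x_k\leq\dg x_l\wedge\dg a$.

\begin{proposition}\label{prop:family}
There is a pair $Z$ with the following properties.
\begin{itemize}
\item[(a)] $A\nsmle A^{\sw}$. In particular, $\dg a\neq\dg 0$.
\item[(b)] If $i$ and $j$ are live, possibly equal, then $\dg z_i\wedge\dg z_j\nleq\dg z_{\omega\setminus\{0,i,j\}}$.
\item[(c)] If $j$ is live, then $\JI(\dg z_j)$.
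\item[(d)] For every $l$, the degree $\dg x_l\wedge\dg a$ is the greatest lower bound in $\Lce$ of the set $\{\dg z_{\tau(k,l)}:k\in\omega,\ \tau(k,l)\text{ is live}\}$.
\item[(e)] Let $S\subseteq T$ and $R$ be computable, and let $\dsm(Z_S\restr R)\neq\dg 0$. Then $Z_j\smle Z_S\restr R$ for some $j\in S$.
\end{itemize}
\end{proposition}

\begin{proof}
For a test $j=\tau(k,l)$ put $Y_j=X_l\wedge A$. For a tag $j$, let $Y_j$ be the nowhere defined pair.

We view $\langle j,u\rangle$ as the \emph{cell} in column $j$ and row $u$ of a table. Row $u_s$ is filled at stage $s$ and is never changed afterwards. The rows in $C$ are never filled, and their cells are blank. The \emph{entry} of a cell $\langle j,u\rangle$ is one of the following:
\begin{itemize}
\item a blank, and then $Z_j(u)$ is undefined;
\item a bit $\varepsilon$, and then $Z_j(u)=\varepsilon$;
\item a \emph{pointer} to a number $y$, and then $Z_j(u)=\varepsilon$ iff $Y_j(y)=\varepsilon$.
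\end{itemize}
Pointers occur only in the columns of tests. In particular, column $0$ has none, so the definition is not circular and $Z$ is partial computable. By sending bits and blanks to constants, and pointers to their targets, we obtain the following for $j\neq0$:
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{if $R$ is computable and the final entry of $\langle j,u\rangle$ can be computed from $u\in R$, then $Z_j\restr R\smle Y_j$.}
\end{equation}

\emph{Requirements.} Each requirement has an index $e$ and a \emph{support}, which is the finite set of columns in which it writes.
\begin{itemize}
\item $\mathcal S_e$, with support $\{0\}$: $\varphi_e$ does not reduce $A$ to $A^{\sw}$.
\item $\mathcal D_{F,e}$, with support $F\subseteq\omega\setminus\{0\}$, where $1\leq|F|\leq2$: if $\varphi_e$ is total, then there are $u$ and $\varepsilon$ such that $Z_j(u)=\varepsilon$ for all $j\in F$, and $Z_{\omega\setminus(F\cup\{0\})}(\varphi_e(u))\neq\varepsilon$.
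\item $\mathcal P_{j,y,e}$, with support $\{j\}$, where $j$ is a test: if $C\cap\dom\varphi_e$ is infinite, then some cell $\langle j,u\rangle$ with $u\in\dom\varphi_e$ holds a pointer to $y$.
\end{itemize}
List them effectively as $\mathcal R_0,\mathcal R_1,\dots$. We will meet every requirement such that all tests in its support are live. During the construction a requirement may be declared \emph{satisfied}, and it may \emph{reserve} one row. Initially no requirement is satisfied.

\smallskip

\emph{Construction.} At stage $s$, let $u=u_s$. A requirement $\mathcal R_n$ with index $e$ and support $F$ \emph{needs attention} if it is not currently satisfied and the following hold:
\begin{enumerate}[label=(N\arabic*)]
\item $\varphi_e(u)$ converges within $s$ steps;
\item $\rk_s(u)\geq\max F$;
\item $u>\ell(X_k,i,Z_j;s)$ for every test $j=\tau(k,l)\in F$ and every $i\leq n$;
\item row $u$ is not reserved by any $\mathcal R_m$ with $m<n$.
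\end{enumerate}
If no requirement needs attention, row $u$ is filled with blanks. Otherwise the requirement $\mathcal R_n$ with the least such $n$ \emph{acts}. It becomes satisfied, and all $\mathcal R_m$, $m>n$, become unsatisfied and lose their reservations. It writes the same entry in all cells $\langle j,u\rangle$, $j\in F$, and the other cells of row $u$ get blanks. The entry is chosen as follows.

\textbf{(1)} $\mathcal P_{j,y,e}$ writes a pointer to $y$.

\textbf{(2)} $\mathcal S_e$ considers $v=\varphi_e(u)$. If $A^{\sw}(v)$ already has a value $\delta$, it writes $1-\delta$. Otherwise it writes $0$, and it reserves row $v$ if this row is unfilled and $v\neq u$.

\textbf{(3)} $\mathcal D_{F,e}$ considers $d=\varphi_e(u)$. If $d=\cc_\delta$, it writes $1-\delta$. If $d$ is a cell in a column from $F\cup\{0\}$, it writes $0$. In the remaining case, put $d'=\langle0,v\rangle$ if $d$ already holds a pointer to some $\langle m,v\rangle$, and put $d'=d$ otherwise. The cell $d'$ holds no pointer at present, its column is not in $F$, and $Z(d)=\varepsilon$ implies $Z(d')=\varepsilon$. If $d'$ holds a bit $\delta$, the requirement writes $1-\delta$. Otherwise it writes $0$, and it reserves the row of $d'$ if this row is unfilled and differs from $u$.

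\smallskip

\emph{Verification.} Between two actions of $\mathcal R_n$, some $\mathcal R_m$ with $m<n$ must act. So by induction every requirement acts finitely often.

\smallskip

\emph{Claim 1. If all tests in the support of $\mathcal R_n$ are live, then $\mathcal R_n$ is met.}

Let $e$ be its index. We may assume that $C\cap\dom\varphi_e$ is infinite, since otherwise there is nothing to prove. By Lemma~\ref{lem:entry}, (N1) holds at infinitely many stages. We have $u_s\to\infty$, and $\rk_s(u_s)\to\infty$ because $C$ is infinite. The finitely many lengths in (N3) are bounded, by liveness and Lemma~\ref{lem:length}. The requirements $\mathcal R_m$, $m<n$, reserve finitely many rows in total. So (N2)--(N4) hold at almost all stages.

It follows that $\mathcal R_n$ acts at some stage after the last action of any $\mathcal R_m$, $m<n$. It then stays satisfied, and by (N4) the row it reserves, if any, remains blank. A $\mathcal P$-requirement is clearly met. In Case~(2) we get $A^{\sw}(v)\neq A(u)$; this also holds if $v=u$. In Case~(3) the first two subcases are immediate. In the third, either $d'$ holds the bit opposite to the one written, or $d'$ is blank forever. (If $d'$ is in row $u$, it is blank because its column is not in $F$.) So $Z(d)$ differs from the bit written. Claim~1 is proved.

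\smallskip

Item~(a) follows. For (b), suppose that $f$ reduces $Z_i\wedge Z_j$ to $Z_{\omega\setminus\{0,i,j\}}$. An index $e$ of $u\mapsto f(\langle u,u\rangle)$ then violates $\mathcal D_{\{i,j\},e}$.

\smallskip

\emph{Claim 2. Let $j$ be live, and let $R$ be a computable set with $R\cap C$ infinite. Then $Y_j\smle Z_j\restr R$ and $Z_j\smle Z_j\restr R$.}

The first statement is trivial for tags. If $j$ is a test, choose $e$ with $\dom\varphi_e=R$. Given $y$, search for $u\in R$ such that $\langle j,u\rangle$ holds a pointer to $y$. The search ends since $\mathcal P_{j,y,e}$ is met, and $y\mapsto u$ is a reduction.

By cohesiveness, $\overline R\cap C$ is finite. For any other $u\in\overline R$ we can wait until row $u$ is filled. So~\eqref{eq:star} gives $Z_j\restr\overline R\smle Y_j\smle Z_j\restr R$. Claim~2 follows.

\smallskip

We prove (c). If $j$ is live, then $\dg z_j\neq\dg 0$ by (b). Let $Z_j\smle Y\oplus Y'$, and take $R$ from Lemma~\ref{lem:split}. One of $R$ and $\overline R$ has infinite intersection with $C$. By Claim~2, $Z_j\smle Y$ or $Z_j\smle Y'$.

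\smallskip

We prove (d). By Claim~2, $\dg x_l\wedge\dg a$ is a lower bound of the given set. Let $\dg x_k$ be any lower bound, and put $j=\tau(k,l)$. If $j$ were live, we would have $\dg x_k\leq\dg z_j$, contrary to the definition of liveness. So $j$ is not live, and some $\varphi_i$ reduces $X_k$ to $Z_j$. Choose $s_0$ such that no $\mathcal R_n$ with $n<i$ acts at a stage $\geq s_0$. Given $u$, find $s\geq s_0$ with $\ell(X_k,i,Z_j;s)\geq u$. By (N3) and Lemma~\ref{lem:length}, no requirement writes in the cell $\langle j,u\rangle$ at a stage $\geq s$. Hence the final entries of column $j$ are computable. By~\eqref{eq:star}, $X_k\smle Z_j\smle Y_j$, that is, $\dg x_k\leq\dg x_l\wedge\dg a$.

\smallskip

Finally, we prove (e). We may assume that $R\subseteq S\times\omega$. Put $R_j=\{u:\langle j,u\rangle\in R\}$. If some $R_j\cap C$ is infinite, then $j\in S$, and Claim~2 gives $Z_j\smle Z_j\restr R_j\smle Z_S\restr R$.

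Suppose instead that every $R_j\cap C$ is finite. Then Lemma~\ref{lem:rank} applies to the computable function
\[
 h(u)=\min\bigl(\{u\}\cup\{j:u\in R_j\}\bigr).
\]
Let $C_0\subseteq C$ be the finite set of exceptions. We compute the final entry of a given cell $\langle j,u\rangle\in R$. If $u\in C_0$, it is blank. Otherwise we can find $s$ such that $u\in M_s$ or $\rk_s(u)<h(u)$. If $u\in M_s$, the entry is known. If not, then $\rk_t(u)<h(u)\leq j$ for all $t\geq s$, and the cell stays blank by (N2). The columns of tags contain no pointers, so $Z_S\restr R$ has a total computable extension. This contradicts the hypothesis of (e). Proposition~\ref{prop:family} is proved.
\end{proof}

\section{Coding functions into c.e.\ separation degrees}\label{sec:coding}

Fix $Z$ from Proposition~\ref{prop:family}. We first define sets of tags, using a variant of the formula $\operatorname{Cup}$ of~\cite{Baz26}:
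\[
 \Cmp(x;b):=\JI(x)\ \&\ \exists y\,(b=x\vee y\ \&\ x\nleq y).
\]

\begin{lemma}\label{lem:cmp}
Let $S\subseteq T$ be computable. The degrees $\dg z_j$, $j\in S$, are pairwise distinct, and they are exactly the degrees satisfying $\Cmp(x;\dg z_S)$.
\end{lemma}
\begin{proof}
For $j\in S$ we have $\dg z_S=\dg z_j\vee\dg z_{S\setminus\{j\}}$. By Proposition~\ref{prop:family}(b,c), $\dg z_j\nleq\dg z_{S\setminus\{j\}}$ and $\JI(\dg z_j)$. So these degrees are distinct and satisfy the formula.

Conversely, let $\JI(\dg w)$, $\dg z_S=\dg w\vee\dg y$, and $\dg w\nleq\dg y$. By Lemma~\ref{lem:split} there is a computable $R$ with $\dsm(Z_S\restr R)\leq\dg w$ and $\dsm(Z_S\restr\overline R)\leq\dg y$. The degree $\dg w$ is below the join of these two degrees, and it is not below the second. So $\dg w=\dsm(Z_S\restr R)$. By Proposition~\ref{prop:family}(e), $\dg z_j\leq\dg w$ for some $j\in S$. Then $\dg w\nleq\dg z_{S\setminus\{j\}}$, and $\JI(\dg w)$ gives $\dg w\leq\dg z_j$.
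\end{proof}

Lemma~\ref{lem:cmp} says nothing about tests. We reach them by coding the \emph{complement} of the graph of a function.

\begin{definition}
The formula $\Link(x,y;b,g)$ says that $y$ is the greatest element of the set
\[
 \{w:\JI(w)\ \&\ w\leq b\ \&\ x\wedge w\nleq g\}.
\]
\end{definition}

\begin{proposition}\label{prop:link}
Let $S\subseteq T$ and $S'\subseteq\omega\setminus\{0\}$ be disjoint computable sets, and let $f\colon S\to S'$ be computable. There is $\dg g_f\in\Lce$ such that $\Link(\dg z_i,\dg z_{f(i)};\dg z_{S'},\dg g_f)$ holds for every $i\in S$ for which $f(i)$ is live.
\end{proposition}
\begin{proof}
Let $\dg g_f$ be the degree of the pair $G$ given by
\[
 G(\langle i,j,u,v\rangle)=\varepsilon\iff i\in S,\ \ j\in S'\setminus\{f(i)\},\ \text{ and }\ Z_i(u)=Z_j(v)=\varepsilon .
\]
Fix $i\in S$ with $f(i)$ live. Then
\begin{equation}\label{eq:link}
 \dg z_i\wedge\dg z_{S'\setminus\{f(i)\}}\ \leq\ \dg g_f\ \leq\ \dg z_{\omega\setminus\{0,i,f(i)\}} .
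\end{equation}
The first reduction sends $\langle u,\langle j,v\rangle\rangle$ to $\langle i,j,u,v\rangle$. The second sends $\langle i',j,u,v\rangle$ to $\langle i',u\rangle$ if $i'\neq i$, and to $\langle j,v\rangle$ if $i'=i$. It is correct because $S\cap S'=\emptyset$.

By~\eqref{eq:link} and Proposition~\ref{prop:family}(b), $\dg z_i\wedge\dg z_{f(i)}\nleq\dg g_f$. Also $\JI(\dg z_{f(i)})$ and $\dg z_{f(i)}\leq\dg z_{S'}$. Now let $\JI(\dg w)$, $\dg w\leq\dg z_{S'}$, and $\dg z_i\wedge\dg w\nleq\dg g_f$. By~\eqref{eq:link}, $\dg w\nleq\dg z_{S'\setminus\{f(i)\}}$. Since $\dg z_{S'}=\dg z_{f(i)}\vee\dg z_{S'\setminus\{f(i)\}}$, we get $\dg w\leq\dg z_{f(i)}$.
\end{proof}

\section{Finishing the proofs of the main results}\label{sec:finish}

\subsection{Defining the indexing with parameters}\label{subsec:index}

Split $T$ into infinite computable sets $N$ and $P$. Fix computable bijections $\nu\colon\omega\to N$ and $\rho\colon\omega^2\to P$, and put $\dg n_m=\dg z_{\nu(m)}$. Let $f_1,f_2,f_3,f_4\colon P\to N$ send $\rho(m,n)$ to
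\[
 \nu(m),\qquad\nu(n),\qquad\nu(m+n),\qquad\nu(mn),
\]
respectively. Let $f_5\colon N\to Q$ send $\nu(\langle k,l\rangle)$ to $\tau(k,l)$. In this subsection, ``definable'' means definable from the tuple
\[
 \bar{\dg p}_0=(\dg a,\dg z_N,\dg z_P,\dg z_Q,\dg g_{f_1},\dots,\dg g_{f_5}).
\]

By Lemma~\ref{lem:cmp}, the sets $U=\{\dg n_m:m\in\omega\}$ and $\{\dg z_i:i\in P\}$ are definable. All tags are live. So by Proposition~\ref{prop:link} the maps $F_r\colon\dg z_i\mapsto\dg z_{f_r(i)}$, where $i\in P$ and $1\leq r\leq4$, are definable. The triples $(F_1(\dg w),F_2(\dg w),F_3(\dg w))$ form the graph of addition on $U$, and the triples $(F_1(\dg w),F_2(\dg w),F_4(\dg w))$ form the graph of multiplication. Thus $U$ carries a definable copy of $(\N;+,\times)$. In particular, any arithmetical condition on the numbers $m$ can be expressed as a definable condition on the degrees $\dg n_m$.

The conditions ``$\tau(k,l)$ is live'', ``$\dg x_l$ is $\dg a$-regular'', and ``$\dg x_l\leq\dg x_e$'' are arithmetical. We now obtain four definable maps, each from the previous one.
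\begin{enumerate}[label=(\roman*)]
\item The map $\dg n_{\langle k,l\rangle}\mapsto\dg z_{\tau(k,l)}$, for live $\tau(k,l)$, is definable by Proposition~\ref{prop:link} applied to $f_5$.
\item The map $\dg n_l\mapsto\dg x_l\wedge\dg a$ is definable, since by Proposition~\ref{prop:family}(d),
\[
 \dg x_l\wedge\dg a=\inf\{\dg z_{\tau(k,l)}:k\in\omega,\ \tau(k,l)\text{ is live}\}.
\]
\item The map $\dg n_l\mapsto\dg x_l$, for $\dg a$-regular $\dg x_l$, is definable, since by~\eqref{eq:recover},
\[
 \dg x_l=\max\{\dg w:\dg w\wedge\dg a\leq\dg x_l\wedge\dg a\}.
\]
\item The map $\dg n_e\mapsto\dg x_e$, for all $e$, is definable, since by Proposition~\ref{prop:regular} and $\dg a\neq\dg 0$,
\[
 \dg x_e=\sup\{\dg x_l:\dg x_l\text{ is $\dg a$-regular and }\dg x_l\leq\dg x_e\}.
\]
Here the condition on $l$ and $e$ is evaluated arithmetically, inside $U$.
\end{enumerate}
Theorem~\ref{thm:main} is proved.

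It follows that every arithmetical relation on $\Lce$ is definable from $\bar{\dg p}_0$. Conversely, a relation definable with parameters is arithmetical, since quantifiers over degrees can be replaced by quantifiers over indices. This is the first half of Theorem~\ref{thm:cons}(b).

\subsection{Recognizing correct parameters}

Let $U(x;\bar p)$, $\Add(x,y,z;\bar p)$, $\Mult(x,y,z;\bar p)$, and $\Ind(x,y;\bar p)$ be the formulas which, for $\bar p=\bar{\dg p}_0$, define the model and the map~(iv) of Subsection~\ref{subsec:index}. For an arbitrary tuple $\bar{\dg p}$, let $\mathcal N_{\bar{\dg p}}$ be the structure defined by the first three formulas. Recall that $\mathrm{PA}^-$ is the finitely axiomatized theory of the non-negative parts of discretely ordered commutative rings.

Consider the following relation between $\dg x$ and $\bar{\dg p}$: the structure $\mathcal N_{\bar{\dg p}}$ is a model of $\mathrm{PA}^-$, and $\dg x$ is reached from its zero in finitely many successor steps. This relation is arithmetical, because one can quantify over finite sequences of indices. So it is defined by some formula $\Theta(x,\bar p;\bar{\dg p}_0)$. Fix also an arithmetical formula $\lambda(m,n)$ expressing $\dg x_m\leq\dg x_n$.

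\begin{definition}
The formula $\Code(\bar p)$, which has no parameters, is the conjunction of the following statements.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item $\mathcal N_{\bar p}$ is a model of $\mathrm{PA}^-$.
\item For every $\bar r$: if the set $\{x\in\mathcal N_{\bar p}:\Theta(x,\bar p;\bar r)\}$ contains zero and is closed under successor, then it is all of $\mathcal N_{\bar p}$.
\item $\Ind(\cdot,\cdot\,;\bar p)$ is the graph of a surjection $\mu_{\bar p}$ from $\mathcal N_{\bar p}$ onto the lattice, and for all $m,n\in\mathcal N_{\bar p}$,
\[
 \mu_{\bar p}(m)\leq\mu_{\bar p}(n)\iff\mathcal N_{\bar p}\models\lambda(m,n).
\]
\end{enumerate}
\end{definition}

The tuple $\bar{\dg p}_0$ satisfies $\Code$, since induction holds for every subset of a standard model.

\begin{proposition}\label{prop:code}
If $\Code(\bar{\dg p})$ holds, then $\mathcal N_{\bar{\dg p}}$ is isomorphic to $(\N;+,\times)$. After identifying these two structures, the map $\pi_{\bar{\dg p}}\colon\dg x_n\mapsto\mu_{\bar{\dg p}}(n)$ is an automorphism of $\Lce$. Every automorphism has this form.
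\end{proposition}
\begin{proof}
Condition (C2) with $\bar r=\bar{\dg p}_0$ shows that every element of $\mathcal N_{\bar{\dg p}}$ is standard. By (C3), the map $\pi_{\bar{\dg p}}$ is well defined and onto, and it preserves and reflects the order. If $\pi$ is any automorphism, then $\bar{\dg p}=\pi(\bar{\dg p}_0)$ satisfies $\Code$, and $\mu_{\bar{\dg p}}(n)=\pi(\dg x_n)$ for all $n$.
\end{proof}

\subsection{Final steps of the proof}

We now prove the remaining parts of Theorem~\ref{thm:cons}.

\smallskip

\textbf{(a)} By Proposition~\ref{prop:code}, for every arithmetical sentence $\psi$,
\[
 (\N;+,\times)\models\psi\iff\Lce\models\exists\bar p\,\bigl(\Code(\bar p)\ \&\ \mathcal N_{\bar p}\models\psi\bigr).
\]
In the other direction, a lattice sentence translates into an arithmetical sentence about indices. Both translations are computable and can be taken injective. Myhill's isomorphism theorem gives a recursive isomorphism.

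\smallskip

\textbf{(b)} A relation definable without parameters is arithmetical and invariant. Conversely, let $R$ be an arithmetical $k$-ary relation, and let $\psi(e_1,\dots,e_k)$ define its set of indices. By Proposition~\ref{prop:code}, the formula
\begin{equation}\label{eq:orbit}
 \exists\bar p\ \exists e_1,\dots,e_k\in\mathcal N_{\bar p}\ \Bigl(\Code(\bar p)\ \&\ \mathcal N_{\bar p}\models\psi(\bar e)\ \&\ \bigwedge_{i=1}^{k}\Ind(e_i,y_i;\bar p)\Bigr)
\end{equation}
defines the union of the images of $R$ under all automorphisms. If $R$ is invariant, this union is $R$.

\smallskip

\textbf{(c)} Every degree is definable from $\bar{\dg p}_0$. So $\bar{\dg p}_0$ is a finite automorphism base, and there are at most countably many automorphisms. The automorphism $\pi_{\bar{\dg p}}$ is definable from $\bar{\dg p}_0$ and $\bar{\dg p}$, hence arithmetical.

Now let $\dg a$ be any non-zero degree, and let an automorphism $\pi$ fix $[\dg 0,\dg a]$ pointwise. By~\eqref{eq:recover}, $\pi$ fixes every $\dg a$-regular degree. By Proposition~\ref{prop:regular}, it fixes every degree.

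\smallskip

\textbf{(d)} A relation consisting of a single tuple is arithmetical. For such a relation, formula~\eqref{eq:orbit} defines the orbit of the tuple, and so isolates its type. Thus $\Lce$ is a countable atomic model, and hence a prime model. An elementary substructure of $\Lce$ contains a tuple $\bar{\dg p}$ satisfying $\Code$. It then contains every element definable from $\bar{\dg p}$, in particular all $\mu_{\bar{\dg p}}(n)$, $n\in\omega$. So it is the whole lattice. Theorem~\ref{thm:cons} is proved.

\end{document}
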